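\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\Th}{\Theta}
\newcommand{\tin}{\Theta_\infty}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\cO}{\mathcal O}
\newcommand{\dd}{\mathrm d}

\begin{document}
\title{A Short Proof of the Andreev--Kitaev Formulae for the Fifth Painlev\'e Transcendent on the Imaginary Axis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An elementary proof is given of the theorems of Andreev and Kitaev on the behavior, as $t\to\pm i\infty$, of the isomonodromy deformations of
$$
\frac{\dd Y}{\dd\la}=\Big(\frac t2\sigma_3+\frac{A_0}\la+\frac{A_1}{\la-1}\Big)Y .
$$
Existence, uniqueness, and the monodromy data are obtained in the whole range of parameters of these theorems, and the logarithms are removed from the error terms. The proof uses no WKB matching, no formal series, and no inverse monodromy problem.
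\end{abstract}

\section{Introduction}

This paper concerns the linear system
\begin{equation}\label{lin}
\frac{\dd Y}{\dd\la}=\Big(\frac t2\sigma_3+\frac{A_0}\la+\frac{A_1}{\la-1}\Big)Y,
\qquad \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\end{equation}
for large $t$ near the imaginary axis. In the coordinates of Jimbo and Miwa \cite{JM} its residues are
\begin{gather*}
A_0=\begin{pmatrix}z+\frac{\Th_0}2&-u(z+\Th_0)\\[2pt] \frac zu&-z-\frac{\Th_0}2\end{pmatrix},\\
A_1=\begin{pmatrix}-z-\frac{\Th_0+\tin}2&uy\big(z+\frac{\Th_0-\Th_1+\tin}2\big)\\[2pt]
-\frac1{uy}\big(z+\frac{\Th_0+\Th_1+\tin}2\big)&z+\frac{\Th_0+\tin}2\end{pmatrix},
\end{gather*}
with constants $\Th_0,\Th_1,\tin\in\mathbb C$. The eigenvalues of $A_p$ are $\pm\Th_p/2$. With a dot for $\dd/\dd t$, the Isomonodromy Deformation System (IDS) is
\begin{equation}\label{ids}
\begin{aligned}
t\dot y&=ty-2z(y-1)^2-(y-1)\big(\tfrac{\Th_0-\Th_1+\tin}2\,y-\tfrac{3\Th_0+\Th_1+\tin}2\big),\\
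t\dot z&=yz\big(z+\tfrac{\Th_0-\Th_1+\tin}2\big)-\tfrac1y(z+\Th_0)\big(z+\tfrac{\Th_0+\Th_1+\tin}2\big),\\
t\dot u/u&=-2z-\Th_0+y\big(z+\tfrac{\Th_0-\Th_1+\tin}2\big)+\tfrac1y\big(z+\tfrac{\Th_0+\Th_1+\tin}2\big).
\end{aligned}
\end{equation}
Its component $y(t)$ is a solution of the fifth Painlev\'e equation.

For special values of the $\Th$'s, the connection problem on the imaginary axis was studied by McCoy and Tang \cite{MT}. For the general $\tau$-function, connection formulae were conjectured by Lisovyy, Nagoya, and Roussillon \cite{LNR}. The main result of Andreev and Kitaev \cite[Theorems 3.1--3.3]{AK} gives the asymptotics of three-parameter families of solutions of IDS as $t\to\pm i\infty$, together with their monodromy data. We know of two earlier routes to results of this kind.

(1) In \cite{AK} the direct monodromy problem is solved asymptotically, under a priori assumptions on $y$ and $z$, by matching WKB solutions with Whittaker functions. The answer is then inverted. The authors call this a derivation. For its justification they point to the scheme of \cite{K} or to a theorem of Wasow, and they omit the details.

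(2) Shimomura \cite{S1} first constructs $A_0$ and $A_1$ as convergent series in two exponential monomials, whose coefficients are asymptotic series in $1/t$. He then finds the monodromy by matching. The second step is simplified in \cite[Section 7]{S2}. These series reach the imaginary axis only for a part of the parameters allowed in \cite{AK}.

We follow the order of (2), but need neither the series nor the matching. After a rational change of variables, the nonlinear terms of IDS are absolutely integrable along one logarithmic curve. A contraction gives the solution on that curve, and an estimate on horizontal segments of length $\cO(\ln|t|)$ carries it to the imaginary axis. The same estimate carries it to a second curve, on which \eqref{lin} splits in the limit into two Whittaker systems. The required monodromy entries are Wronskians of recessive solutions, and these pass to the limit by dominated convergence. We use two outside facts: IDS preserves the monodromy, and the classical formulae for Kummer's function $U$.

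Several ingredients are borrowed. Logarithmic curves appear in \cite[Remark 3.3]{AK} and in \cite{S1}. Our unknown $\xi$ is, up to a constant, the function $\vp_1$ of \cite[Section 4]{AK}, and the symmetry $t\to-t$ is taken from \cite[Section 9.3]{AK}. Reading off the monodromy from limiting systems is Jimbo's method \cite{J}; see \cite{X} for a recent application at $t=\infty$. The use of Wronskians of recessive solutions is classical \cite{Sib}.

Section \ref{sec:mon} fixes the monodromy data, and Section \ref{sec:res} states the theorems. The asymptotics are proved in Section \ref{sec:I} and the monodromy formulae in Section \ref{sec:II}. Section \ref{sec:comp} compares the outcome with \cite{S1}.

\section{The Manifold of Monodromy Data}\label{sec:mon}

Throughout, $|\arg t|<\pi$. Let $Y$ be the solution of \eqref{lin}, denoted $Y_2$ in \cite{AK}, such that
\begin{equation}\label{can}
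Y=\big(I+\cO(\la^{-1})\big)\big(e^{\la t/2}\la^{-\tin/2}\big)^{\sigma_3},
\qquad \la\to\infty,\quad -\frac\pi2<\arg\la+\arg t<\frac{3\pi}2 .
\end{equation}
We continue it to the half-plane $0<\arg\la<\pi$. A small counterclockwise loop around $\la=p$ $(p=0,1)$ that starts in this half-plane takes $Y$ to $YM^p$. The matrices $M^p=(m^p_{jk})$ lie on the manifold
\begin{equation}\label{man}
\det M^p=1,\qquad \operatorname{tr}M^p=2\cos\pi\Th_p,\qquad
m^1_{11}m^0_{11}+m^1_{12}m^0_{21}=e^{-\pi i\tin}.
\end{equation}
Along any solution of \eqref{ids} the matrices $M^0$ and $M^1$ do not depend on $t$ \cite[Appendix C]{JM}. By continuity in the parameters, this includes integer $\Th_p$.

\section{Results}\label{sec:res}

Let $\vp\in\mathbb C$ and $\delta,\hat u\in\mathbb C\setminus\{0\}$, and put
$$
a=\vp-\frac{\Th_0}2,\quad b=\vp-\frac{\tin+\Th_1}2,\quad
c=\vp+\frac{\Th_0}2,\quad d=\vp-\frac{\tin-\Th_1}2 .
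$$
Fix a sign $\pm$. We write $t\to\pm i\infty$ for $\Im t\to\pm\infty$, uniformly in any strip $|\Re t|\le r$. Solutions of IDS are meromorphic, and $\cO(t^\kappa)$ means $\cO(|t|^{\Re\kappa})$.

\begin{theorem}\label{th1}
Let $\nu_1=1+\tin-4\vp$ and $R_1(t;\vartheta)=1-(\vp-\vartheta)\delta^{-1}t^{-\nu_1}e^{-t}$. If $ab\ne0$ and $-1/2<\Re\nu_1<1$, then exactly one solution of \eqref{ids} satisfies, as $t\to\pm i\infty$,
\begin{align*}
ty&=\delta t^{\nu_1}e^tR_1\big(t;\tfrac{\Th_0}2\big)R_1\big(t;\tfrac{\Th_1+\tin}2\big)+\cO(t^{\nu_1-1})+\cO(t^{-3\nu_1-1}),\\
z+\Th_0&=-aR_1\big(t;\tfrac{\Th_1+\tin}2\big)+\cO(t^{-1})+\cO(t^{-3\nu_1-1}),\\
u&=\frac{\hat u}\delta\,t^{2\vp}\,\frac{1+\cO(t^{-1})+\cO(t^{-2\nu_1-1})}{R_1\big(t;\frac{\Th_1+\tin}2\big)+\cO(t^{-3\nu_1-1})}.
\end{align*}
Moreover, let $L$ be a vertical half-line going to $\pm i\infty$ on which both factors $R_1$ are bounded away from zero. No other solution has the property that the ratios of $ty$, $z+\Th_0$, and $u$ to their leading terms tend to $1$ along $L$.
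\end{theorem}

\begin{theorem}\label{th2}
Let $\nu_2=1-\tin+4\vp$ and $R_2(t;\vartheta)=1-(\vp+\vartheta)\delta t^{-\nu_2}e^{t}$. If $cd\ne0$ and $-1/2<\Re\nu_2<1$, then exactly one solution of \eqref{ids} satisfies, as $t\to\pm i\infty$,
\begin{align*}
t/y&=\delta^{-1}t^{\nu_2}e^{-t}R_2\big(t;\tfrac{\Th_0}2\big)R_2\big(t;\tfrac{\Th_1-\tin}2\big)+\cO(t^{\nu_2-1})+\cO(t^{-3\nu_2-1}),\\
z&=-cR_2\big(t;\tfrac{\Th_1-\tin}2\big)+\cO(t^{-1})+\cO(t^{-3\nu_2-1}),\\
u&=\frac{\hat u}\delta\,t^{2\vp}\big(1+\cO(t^{-1})+\cO(t^{-2\nu_2-1})\big)\Big(R_2\big(t;\tfrac{\Th_1-\tin}2\big)+\cO(t^{-3\nu_2-1})\Big).
\end{align*}
The last assertion of Theorem \ref{th1} holds for $t/y$, $z$, and $u$, with $R_2$ in place of $R_1$.
\end{theorem}

\begin{remark}
These statements contain Theorems 3.1 and 3.2 of \cite{AK}. There it is assumed that $a,b,c,d\ne0,-1,-2,\dots$, most error terms carry a factor $\ln t$, and arbitrarily small discs around the zeros of $R_k$ are removed from the strip. If $\Re\nu_k\ne0$, the far part of every vertical line can serve as $L$. If $\Re\nu_k=0$, at most two lines are excluded. On $L$ the errors allowed in \cite{AK} are of smaller order than the leading terms, so uniqueness holds in the class considered there. The second expression for $z$ in each theorem of \cite{AK} is identically equal to the first.
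\end{remark}

\begin{theorem}\label{th3}
For the solutions of Theorems \ref{th1} and \ref{th2},
$$
m^1_{12}=\frac{-2\pi i\,\hat u}{\Gamma(1+b)\Gamma(d)},\qquad
m^0_{21}=\frac{-2\pi i\,\delta e^{-\pi i\tin}}{\hat u\,\Gamma(1+a)\Gamma(c)} .
$$
In addition, $m^1_{11}=e^{2\pi i\vp-\pi i\tin}$ if the asymptotics are prescribed at $+i\infty$, and $m^0_{11}=e^{-2\pi i\vp}$ if they are prescribed at $-i\infty$.
\end{theorem}

\begin{remark}
This is Theorem 3.3 of \cite{AK}. Under the assumptions made there $m^1_{12}m^0_{21}\ne0$, and \eqref{man} determines the remaining entries.
\end{remark}

\section{Proof I: Asymptotics}\label{sec:I}

We write $\nu=\nu_1$. The letter $K$ denotes constants independent of $t$, and $\asymp$ means that the ratio of the two sides lies between positive constants.

\subsection{A change of variables}

Put $Z=z+c$, $P_1=(Z-a)(Z-b)$, and $P_2=(Z-c)(Z-d)$. With a prime for $\dd/\dd Z$, System \eqref{ids} reads
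\begin{equation}\label{sym}
\begin{gathered}
t\dot y/y=t+4Z+\tin-4\vp-yP_2'-P_1'/y,\qquad t\dot Z=yP_2-P_1/y,\\
t\dot u/u=2(\vp-Z)+y(Z-d)+(Z-b)/y .
\end{gathered}
\end{equation}
Replace $y$ and $u$ by $w=P_1/(ty)$ and $v=(Z-a)u$. In the logarithmic derivatives of $w$ and $v$ the terms with $1/y$ cancel, and we obtain
\begin{equation}\label{Zwv}
\dot Z=-w+\frac{P}{t^2w},\qquad
\frac{\dot w}w=-1-\frac{\nu+4Z}t+\frac{P'}{t^2w},\qquad
\frac{\dot v}v=\frac{2(\vp-Z)}t+\frac{Q}{t^2w},
\end{equation}
where $P=P_1P_2$ and $Q=2(Z-\vp)(Z-b)(Z-d)$. Let
$$
E=\frac{ab}\delta\,t^{-\nu}e^{-t},\quad\text{so that}\quad
R_1\big(t;\tfrac{\Th_1+\tin}2\big)=1-\frac Ea,\quad R_1\big(t;\tfrac{\Th_0}2\big)=1-\frac Eb ,
$$
and define $X=(\xi,\eta,\chi)^{\top}$ by
$$
w=Ee^\eta,\qquad Z=w-\xi,\qquad v=-a\,\frac{\hat u}\delta\,t^{2\vp}e^\chi .
$$
The original unknowns are recovered from
\begin{equation}\label{back}
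ty=\frac{(Z-a)(Z-b)}w,\qquad z+\Th_0=Z-a,\qquad u=\frac{\hat u}\delta\,\frac{t^{2\vp}e^\chi}{1-Z/a}.
\end{equation}
At $X=0$ we have $Z=w=E$, and \eqref{back} gives exactly the leading terms in Theorem \ref{th1}. System \eqref{Zwv} becomes
\begin{equation}\label{X}
\dot X=\frac{NX}t+F(t,X),\qquad
F=-\frac wt\begin{pmatrix}\nu+4Z\\4\\2\end{pmatrix}+\frac1{t^2w}\begin{pmatrix}wP'-P\\P'\\Q\end{pmatrix},
\end{equation}
where $NX=(0,4\xi,2\xi)^\top$. Note that $N^2=0$.

Fix $\rho_0$ with $-1/2<\rho_0<\min(0,\Re\nu)$. For a large $\tau_0$, let $\Omega$ be the set of points
$$
t=(\rho-\Re\nu)\ln\tau\pm i\tau,\qquad \rho_0\le\rho\le1,\quad\tau\ge\tau_0 ,
$$
and let $\gamma_\rho\subset\Omega$ be the curve on which $\rho$ is constant. Since $\rho_0<\Re\nu<1$, the set $\Omega$ contains the far part of every half-strip $|\Re t|\le r$, $\pm\Im t>0$. In $\Omega$ we have $|t|\asymp\tau$ and $|E|\asymp\tau^{-\rho}$. Hence
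$$
\Delta(t):=\frac{1+|E|^2}{|t|}=\cO(\tau^{-1-2\rho_0})\to0\qquad(\tau\to\infty).
$$

For $|X|\le2$ we have $|w|\asymp|E|$ and $Z=\cO(1+|E|)$. The two terms of $F$ are therefore at most $K(|E|+|E|^2)/\tau$ and $K(|E|^{-1}+|E|^3)/\tau^2$. As $|E|\le K\tau$, this bound and Cauchy's inequality in $X$ give
\begin{equation}\label{Fbound}
|F|+|\partial_XF|\le K\big(\tau^{-1-\rho}+\tau^{-1-2\rho}+\tau^{\rho-2}\big),\qquad t\in\Omega,\quad|X|\le1 .
\end{equation}

\subsection{The solution on a curve and its continuation}

\begin{lemma}\label{curve}
Exactly one solution of \eqref{X} tends to $0$ along $\gamma_{1/2}$. It is $\cO(\tau^{-1})$ there.
\end{lemma}

\begin{proof}
All integrals are taken along $\gamma_{1/2}$. On this curve the right side of \eqref{Fbound} is $\cO(\tau^{-3/2})$, and
\begin{equation}\label{int}
\int_t^\infty\big(1+|\ln(t/s)|\big)\,|s|^{-1-k}\,|\dd s|=\cO(\tau^{-k}),\qquad k>0 .
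\end{equation}
The solutions of $\dot X=NX/t$ are $(I+N\ln t)X_0$, and only the trivial one tends to $0$. So the solutions of \eqref{X} that tend to $0$ are the solutions, tending to $0$, of
\begin{equation}\label{ie}
X(t)=-\int_t^\infty\big(I+N\ln(t/s)\big)F(s,X(s))\,\dd s .
\end{equation}
By \eqref{int}, for every large $\tau_0$ the right side is a contraction of the unit ball of bounded continuous functions, and its values are $\cO(\tau^{-1/2})$. This proves existence, uniqueness, and $X=\cO(\tau^{-1/2})$.

Since also $E=\cO(\tau^{-1/2})$, it follows that
$$
F(t,X(t))=F(t,0)+\cO(\tau^{-2})=C_1\frac Et+C_2\frac1{t^2E}+\cO(\tau^{-2})
$$
with constant vectors $C_1,C_2$. Each explicit term is a power of $t$ times $e^{-t}$ or $e^t$, and is $\cO(\tau^{-3/2})$. One integration by parts and \eqref{int} show that it contributes $\cO(\tau^{-3/2})$ to \eqref{ie}. The remainder contributes $\cO(\tau^{-1})$.
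\end{proof}

\begin{lemma}\label{hor}
Let $\tau_0$ be large, let $t\in\Omega$, and let $J$ be the horizontal segment joining $t$ to $\gamma_{1/2}$. A solution of \eqref{X} with $|X(t_*)|\le1/4$ at some point $t_*\in J$ continues along all of $J$, and
$$
\max_J|X|\le2|X(t_*)|+K\Delta(t).
$$
\end{lemma}

\begin{proof}
On $J$ the arc length is $\ln\tau\,\dd\rho$. If $t\in\gamma_\rho$ and $\rho_*=\min(\rho,1/2)$, the integral over $J$ of the right side of \eqref{Fbound} is at most $K$ times
$$
\int_{\rho_*}^1\big(\tau^{-1-r}+\tau^{-1-2r}+\tau^{r-2}\big)\ln\tau\,\dd r
\le\tau^{-1-\rho_*}+\tau^{-1-2\rho_*}+\tau^{-1}=\cO(\Delta(t)).
$$
Continue $X$ from $t_*$ for as long as $|X|\le1$, and let $m$ be the maximum of $|X|$ so far. By \eqref{X},
$$
m\le|X(t_*)|+K\Delta(t)+Km\,\tau^{-1}\ln\tau .
$$
For large $\tau_0$ this gives $m\le2|X(t_*)|+2K\Delta(t)<1$. So the continuation reaches both ends of $J$.
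\end{proof}

Equation \eqref{X} is holomorphic and $J$ varies continuously with $t$. Thus, when Lemma \ref{hor} is applied at all points of a curve, the continuations form a single holomorphic solution.

\subsection{Asymptotics of System \eqref{ids}}

By Lemmas \ref{curve} and \ref{hor}, Equation \eqref{X} has a holomorphic solution in $\Omega$ with $X=\cO(\Delta)$. For it $w=E(1+\cO(\Delta))$ and $e^\chi=1+\cO(\Delta)$. Hence, by \eqref{back},
\begin{equation}\label{err}
Z=E+\cO\big((1+|E|)\Delta\big),\qquad
ty=\frac{(E-a)(E-b)}E+\cO\Big(\frac{(1+|E|)^2}{|E|}\Delta\Big).
\end{equation}
In a half-strip $|E|\asymp|t|^{-\Re\nu}$. If $\Re\nu\le0$, then $\Delta=\cO(t^{-2\nu-1})$, and both errors in \eqref{err} are $\cO(t^{-3\nu-1})$. If $\Re\nu>0$, then $\Delta=\cO(t^{-1})$, and the errors are $\cO(t^{-1})$ and $\cO(t^{\nu-1})$. In that case $1-E/a\to1$, so the error $\cO(t^{-1})$ in the denominator of $u$ can be moved to the numerator. This proves the three formulae of Theorem \ref{th1}.

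On $\gamma_1$ we have $|E|\asymp\Delta\asymp|t|^{-1}$. The same equations show that along this curve
\begin{equation}\label{star}
Z=\cO(t^{-1}),\quad |y|\asymp1,\quad
y=\delta t^{\tin-4\vp}e^t(1+o(1)),\quad u=\frac{\hat u}\delta\,t^{2\vp}(1+o(1)).
\end{equation}
In particular $Z\not\equiv a,b$, so \eqref{back} does define a solution of \eqref{ids}.

\subsection{Uniqueness}

Take any solution with the stated behavior on $L$, and let $t\to\infty$ along $L$. There $|E-a|\asymp|E-b|\asymp1+|E|$. From $(Z-a)/(E-a)\to1$ we get $Z=E+o(1+|E|)$, and hence $(Z-b)/(E-b)\to1$. Now \eqref{back} shows that $e^\eta\to1$ and $e^\chi\to1$. With principal logarithms,
$$
\eta\to0,\qquad\chi\to0,\qquad\xi=w-Z=o(1+|E|).
$$
If $\Re\nu\ge0$, this means that $X\to0$.

Let $\Re\nu<0$. Then $|Z|\asymp|w|\asymp|E|\to\infty$ and $E^2=o(t)$. To control $\xi$ we use
$$
H=t\xi-\big(2Z^2+(\nu-1)Z\big)+\frac P{tw},
$$
which is the Jimbo--Miwa $\sigma$-function up to an affine function of $t$. By \eqref{Zwv},
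\begin{align*}
\frac{\dd}{\dd t}(t\xi)&=\xi-(\nu+4Z)w+\frac{P'}t-\frac P{tw},\\
\frac{\dd}{\dd t}\big(2Z^2+(\nu-1)Z\big)&=(\nu+4Z-1)\Big(\frac P{t^2w}-w\Big),\\
\frac{\dd}{\dd t}\,\frac P{tw}&=(\nu+4Z-1)\frac P{t^2w}-\frac{P'}t+\frac P{tw}.
\end{align*}
Thus $\dot H=\xi-w=-Z$. Since $t\dot\eta=-4Z+P'/(tw)$,
$$
\frac{\dd}{\dd t}(4H-t\eta)=-\eta-\frac{P'}{tw}=o(1)+\cO(E^2/t)=o(1).
$$
Integration along $L$ gives $H=o(t)$. But $H-t\xi=\cO(E^2)=o(t)$, so $\xi\to0$.

In all cases $X\to0$ on $L$. Lemma \ref{hor}, with $t_*=t\in L$, continues $X$ to a solution that tends to $0$ on $\gamma_{1/2}$. By Lemma \ref{curve} it is the solution constructed above. Theorem \ref{th1} is proved.\qed

\subsection{Transform $t\to-t$}\label{ss:sym}

The substitution
$$
(\tilde t,\tilde y,\tilde Z,\tilde u)=(e^{\mp\pi i}t,\,1/y,\,-Z,\,1/u),\qquad
(\tilde\vp,\tilde\Th_0,\tilde\Th_1,\tilde\Th_\infty)=(-\vp,\Th_0,\Th_1,-\tin)
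$$
sends $(a,b,c,d)$ to $(-c,-d,-a,-b)$, and so preserves \eqref{sym}. We have $\tilde\nu_1=\nu_2$, $\tilde t\tilde y=-t/y$, and $\tilde z+\Th_0=-z$. Define the constants $\tilde\delta$ and $\tilde{\hat u}$ by
$$
\tilde\delta\,\tilde t^{\,\nu_2}=-\delta^{-1}t^{\nu_2},\qquad
(\tilde{\hat u}/\tilde\delta)\,\tilde t^{\,-2\vp}=(\delta/\hat u)\,t^{-2\vp}.
$$
Then $\tilde R_1(\tilde t;\vartheta)=R_2(t;\vartheta)$, and Theorem \ref{th1} for $\tilde t\to\mp i\infty$ becomes Theorem \ref{th2}.\qed

\smallskip
The relations \eqref{star} are also invariant, because $\tilde\delta\,\tilde t^{\,\nu_2-1}e^{\tilde t}=(\delta t^{\tin-4\vp}e^t)^{-1}$. So the solutions of both theorems satisfy \eqref{star} along a curve on which $\arg t\to\pm\pi/2$. Nothing else about them is used below.

\section{Proof II: Monodromy Data}\label{sec:II}

\subsection{A model equation}

Let $B$ and $D$ be traceless $2\times2$ matrices, let $|\Im T|\ge|T|/2>0$, and consider
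\begin{equation}\label{model}
\frac{\dd\psi}{\dd s}=\Big(\frac{\sigma_3}2+V\Big)\psi,\qquad V=\frac Bs+\frac D{s-T}.
\end{equation}
Put $\mu=B_{11}$ and $\omega(s)=e^{s/2}s^\mu(1-s/T)^{D_{11}}$, with the principal branch of the last factor. Let $e_1,e_2$ be the standard basis. The determinant of two solutions of \eqref{model} is constant. A star denotes continuation once counterclockwise around a small circle centered at $s=0$.

\begin{lemma}\label{jost}
Equation \eqref{model} has unique solutions $f$ and $g$ such that, as $s\to\infty$,
$$
f=\omega\,(e_1+o(1))\ \text{ on }\arg s=\pi,\qquad g=\omega^{-1}(e_2+o(1))\ \text{ on }\arg s=0 .
$$
Suppose that $B\to B_\infty$, $D$ stays bounded, and $T\to\infty$. Then $f$ and $g$, continued within $0<|s|<|T|$, converge at every point of the universal covering of $\mathbb C\setminus\{0\}$ to the solutions $f$ and $g$ for $B=B_\infty$, $D=0$.
\end{lemma}

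\begin{proof}
Two solutions with the same asymptotics are both exponentially small. Their determinant vanishes, so they are proportional and hence equal.

For $s>0$ we have $|s-T|\ge s/2$, so $|V_{jk}|\le K/s$ with $K$ depending only on bounds for $B$ and $D$. The function $g=\omega^{-1}h$ solves \eqref{model} if
$$
h_1(s)=-\int_s^\infty e^{s-r}(2V_{11}h_1+V_{12}h_2)\,\dd r,\qquad
h_2(s)=1-\int_s^\infty V_{21}h_1\,\dd r .
$$
Use the norm $\sup_{s\ge s_0}\max(s^{1/2}|h_1|,|h_2|)$, where $s_0\ge1$. The integral operator has norm at most $3Ks_0^{-1/2}$, and we fix $s_0$ so that this is at most $1/2$. The Neumann series then converges uniformly in $B,D,T$, and its sum is $e_2+\cO(s^{-1/2})$.

In the stated limit $V\to B_\infty/s$, locally uniformly in $\mathbb C\setminus\{0\}$. By dominated convergence each term of the Neumann series tends pointwise to the corresponding term for $V=B_\infty/s$. Hence $g(s_0)$ converges. Continuous dependence for linear equations extends this along any path.

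Finally, let $\sigma_1$ be the matrix that exchanges $e_1$ and $e_2$, and let $\tilde g$ be the solution $g$ for the data $(\sigma_1B\sigma_1,\sigma_1D\sigma_1,-T)$. Then
\begin{equation}\label{fg}
f(s)=e^{\pi i\mu}\sigma_1\tilde g(e^{-\pi i}s)
\end{equation}
has the required properties.
\end{proof}

The next lemma is the classical monodromy of the Whittaker system (cf.\ \cite{J}). We include the computation.

\begin{lemma}\label{whit}
If $D=0$ and $B$ has eigenvalues $\pm\theta/2$, then $\det(f^*,g)=e^{2\pi i\mu}$ and
\begin{align*}
\det(g^*,g)&=\frac{2\pi i\,B_{12}}{\Gamma(1+\mu-\frac\theta2)\Gamma(1+\mu+\frac\theta2)},\\
\det(f,f^*)&=\frac{2\pi i\,e^{2\pi i\mu}B_{21}}{\Gamma(1-\mu-\frac\theta2)\Gamma(1-\mu+\frac\theta2)}.
\end{align*}
\end{lemma}

\begin{proof}
By Lemma \ref{jost} the determinants are continuous in $B$, so we may assume $\theta\notin\mathbb Z$. Kummer's function $U_\alpha=U(\alpha,1+\theta,s)$ has the following properties \cite[Chapter 13]{AS}:
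\begin{gather*}
s\frac{\dd U_\alpha}{\dd s}=\alpha(\alpha-\theta)U_{\alpha+1}-\alpha U_\alpha,\qquad
s\frac{\dd U_{\alpha+1}}{\dd s}=(s+\alpha-\theta)U_{\alpha+1}-U_\alpha,\\
U_\alpha=s^{-\alpha}(1+o(1))\quad\text{as }s\to\infty\text{ on any ray with }|\arg s|<3\pi/2,\\
U_\alpha=\frac{\Gamma(-\theta)}{\Gamma(\alpha-\theta)}(1+\cdots)+\frac{\Gamma(\theta)}{\Gamma(\alpha)}s^{-\theta}(1+\cdots).
\end{gather*}
The dots stand for entire functions that vanish at $0$. Put $\alpha_\pm=\mu\pm\theta/2$, so that $B_{12}B_{21}=-\alpha_+\alpha_-$. The first two lines show that
$$
g=e^{-s/2}s^{\theta/2}\big(-B_{12}U_{\alpha_++1},\ U_{\alpha_+}\big)^\top .
$$
So the asymptotics of $g$ holds for $|\arg s|<3\pi/2$. By \eqref{fg}, that of $f$ holds for $|\arg s-\pi|<3\pi/2$. Letting $s\to\infty$ on $\arg s=-\pi/2$, we get $\det(f^*,g)=e^{2\pi i\mu}$.

The third line gives $g=g_++g_-$ with
$$
g_\pm=\frac{\Gamma(\mp\theta)}{\Gamma(1+\alpha_\mp)}\,s^{\pm\theta/2}\big((-B_{12},\alpha_\mp)^\top+\cdots\big).
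$$
Therefore
$$
\det(g^*,g)=2i\sin\pi\theta\,\det(g_+,g_-)
=2i\sin\pi\theta\;\frac{-\theta\,\Gamma(-\theta)\Gamma(\theta)\,B_{12}}{\Gamma(1+\alpha_-)\Gamma(1+\alpha_+)},
$$
and $-\theta\,\Gamma(-\theta)\Gamma(\theta)=\pi/\sin\pi\theta$. By \eqref{fg}, $\det(f,f^*)=e^{2\pi i\mu}\det(\tilde g^*,\tilde g)$, which gives the remaining formula.
\end{proof}

\subsection{Monodromy entries as Wronskians}

Let $t\to\infty$ along the curve on which \eqref{star} holds, through a sequence on which $y$ has a limit $y_\infty\ne0$. The matrices $M^p$ do not change along this sequence. The matrices $B_p=A_p|_{u=1}$ converge. Their upper left entries are
$$
\mu_0=Z-\vp,\qquad\mu_1=\vp-\frac\tin2-Z ,
$$
and $t^Z\to1$ because $Z=\cO(t^{-1})$.

The matrix $\Phi=u^{-\sigma_3/2}Yu^{\sigma_3/2}$ solves \eqref{lin} with residues $B_p$ and has the asymptotics \eqref{can}. Its determinant is $1$, and its monodromy matrices are $u^{-\sigma_3/2}M^pu^{\sigma_3/2}$. If $\Phi_1,\Phi_2$ are its columns and a star denotes continuation around $\la=p$, then
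\begin{equation}\label{wr}
m^p_{11}=\det(\Phi_1^*,\Phi_2),\quad
m^p_{12}=u\det(\Phi_2^*,\Phi_2),\quad
m^p_{21}=u^{-1}\det(\Phi_1,\Phi_1^*).
\end{equation}
We now identify the columns with multiples of $f$ and $g$. These identifications are exact for each fixed $t$.

\subsection{Singular point $\la=1$}

Continue $\Phi$ from the upper half-plane to the cut plane $|\arg(\la-1)|<\pi$. Put $s=(\la-1)t$, with $\arg s=\arg(\la-1)+\arg t$. This gives \eqref{model} with $(B,D,T)=(B_1,B_0,-t)$ and $1-s/T=\la$. Since $\mu_0+\mu_1=-\tin/2$, as $\la\to\infty$ we have
$$
e^{\la t/2}\la^{-\tin/2}=k_1\omega(s)(1+o(1)),\qquad k_1=e^{t/2}t^{-\mu_1}.
$$
The ray $\arg s=0$ lies in the cut plane, and \eqref{can} holds on it. By the uniqueness in Lemma \ref{jost}, $\Phi_2=g/k_1$. Thus $m^1_{12}=uk_1^{-2}\det(g^*,g)$.

By \eqref{star}, $uk_1^{-2}\to\hat u/y_\infty$ and $(B_1)_{12}=y(Z-d)\to-y_\infty d$. Also $\mu_1-\Th_1/2\to b$ and $\mu_1+\Th_1/2\to d$. Lemmas \ref{jost} and \ref{whit} give
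$$
m^1_{12}=\frac{\hat u}{y_\infty}\cdot\frac{-2\pi i\,y_\infty d}{\Gamma(1+b)\Gamma(1+d)}=\frac{-2\pi i\,\hat u}{\Gamma(1+b)\Gamma(d)} .
$$
If $\Im t>0$, the ray $\arg s=\pi$ also lies in the cut plane. Then $\Phi_1=k_1f$, and $m^1_{11}=\det(f^*,g)$, whose limit is $e^{2\pi i\vp-\pi i\tin}$.

\subsection{Singular point $\la=0$}

Continue $\Phi$ from the upper half-plane to the cut plane $0<\arg\la<2\pi$. Put $s=\la t$, with $\arg s=\arg\la+\arg t$. Now $(B,D,T)=(B_0,B_1,t)$ and $1-s/T=1-\la$. As $\la\to\infty$, the principal argument of $1-\la$ is $\arg\la-\pi+o(1)$, so
$$
e^{\la t/2}\la^{-\tin/2}=k_0\omega(s)(1+o(1)),\qquad k_0=e^{\pi i\mu_1}t^{-\mu_0}.
$$
The ray $\arg s=\pi$ lies in the cut plane. Thus $\Phi_1=k_0f$ and $m^0_{21}=u^{-1}k_0^2\det(f,f^*)$.

By \eqref{star}, $u^{-1}k_0^2\to(\delta/\hat u)e^{2\pi i\vp-\pi i\tin}$ and $(B_0)_{21}=z\to-c$. Also $-\mu_0-\Th_0/2\to a$ and $-\mu_0+\Th_0/2\to c$. Hence
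$$
m^0_{21}=\frac\delta{\hat u}\,e^{2\pi i\vp-\pi i\tin}\cdot\frac{-2\pi i\,e^{-2\pi i\vp}c}{\Gamma(1+a)\Gamma(1+c)}
=\frac{-2\pi i\,\delta e^{-\pi i\tin}}{\hat u\,\Gamma(1+a)\Gamma(c)} .
$$
If $\Im t<0$, the ray $\arg s=0$ also lies in the cut plane. Then $\Phi_2=g/k_0$, and $m^0_{11}=\det(f^*,g)$, whose limit is $e^{-2\pi i\vp}$. Theorem \ref{th3} is proved.\qed

\section{Comparison with the Results by Shimomura}\label{sec:comp}

The parameter $\sigma$ of \cite{S1} equals $\tin-4\vp$. The series of \cite[Theorem 2.1]{S1} are constructed in the domain where $t^{-\nu_1}e^{-t}$ and $t^{-\nu_2}e^t$ are both small. There they give more than Theorems \ref{th1} and \ref{th2}: expansions to all orders, with no condition on $a,b,c,d$.

That domain contains the far part of the imaginary axis when $\Re\nu_1$ and $\Re\nu_2$ are both positive, but not when one of them is negative. In the latter case $z$ is unbounded on the axis. Here the range $-1/2<\Re\nu_k\le0$ needs no separate construction, since Lemma \ref{hor} requires only $E^2/t$ to be small, and not $E$ itself.

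\end{document}
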